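# The hidden symmetry of arbitrary tensor products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the decompositions of $V_\lambda\otimes V_\mu$ and $V_\lambda^*\otimes V_\mu$ for arbitrary highest weights. For every semisimple Lie algebra, we construct a Robinson–Schensted correspondence for the crystal $B(\infty)$. It yields a single piecewise-linear involution that matches the irreducible components of the two products for all $\lambda,\mu$, and that lifts to any semifield. We also prove the Coquereaux–Zuber conjecture that, for $\mathfrak{sl}_4$, the two products have equally many isotypic components, both classically and at every fusion level. Finally, we extend the Pelletier–Ressayre symmetry to fusion coefficients.

**MSC2020:** 05E10, 17B10, 17B37.

## \*\*\*

Dualizing both factors of a tensor product $V_\lambda\otimes V_\mu$ merely relabels its multiplicities $c_{\lambda,\mu}^\nu$. Dualizing one factor gives a different representation, yet much of its numerology survives. Pelletier and Ressayre posed the comparison of the two products as [PR, Problem 1]. Following Coquereaux and Zuber, set
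$$m_r(\lambda,\mu)=\sum_{\nu:\ c_{\lambda,\mu}^\nu\neq0}\left(c_{\lambda,\mu}^\nu\right)^r ,$$
and ask when $m_r(\lambda,\mu)=m_r(\lambda^*,\mu)$. For $r=2$ this is always true, by counting invariants in a fourfold tensor product. Three further phenomena have been observed, and we prove a theorem about each.

**The sum rule.** Equality always holds for $r=1$. Coquereaux and Zuber proved this by a case analysis of the fundamental weights [CZ11], and later asked for the concept behind it [CZ16b, §3]. Explicit bijections were known for $\mathfrak{sl}_3$ [CZ14] and for near-rectangular $\lambda$ in type A [G]. We construct one for all weights in all types. It comes from a structure theorem for the canonical basis: each element splits into two halves, one governing $\lambda$ and the other governing $\mu$ (Theorem 2.1). As in [G], we work birationally. The splitting is the tropical form of a canonical factorization of totally positive unipotent elements.

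**The number of isotypic components.** Equality for $r=0$ fails in types $A_4$, $D_5$ and $E_6$. Coquereaux and Zuber conjectured that it holds for $\mathfrak{sl}_4$ and for its fusion rings, having tested the levels up to $15$ [CZ16b, Table 1 and §1.3]. Pelletier and Ressayre verified the classical case by computer when $\lambda$ is near-rectangular [PR]. We prove the conjecture in full (Theorem 2.4).

**The list of multiplicities.** If $\lambda$ is near-rectangular, then equality holds for all $r$. This was conjectured in [PR] and proved by Grinberg [G]; it fails for general $\lambda$, already for $\mathfrak{sl}_4$. The fusion analogue was known for $\mathfrak{sl}_3$ [CZ16a], and [CZ16b, Problem 3] asks for a piecewise-linear bijection in that case. We show that Grinberg's bijection works in every rank and at every level (Theorem 2.5).

## 1. Notations

Let $\mathbb N=\{0,1,2,\ldots\}$.

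- We fix a complex semisimple Lie algebra $\mathfrak g$, with simple roots $\alpha_i$ and fundamental weights $\omega_i$ for $i\in I$. The longest Weyl group element is $w_0$, and its length is $\ell$.
- We set $\lambda^*=-w_0\lambda$, and define $i^*$ by $\alpha_{i^*}=\alpha_i^*$. Thus $V_\lambda^*\cong V_{\lambda^*}$.
- We write $\lambda\le\mu$ if $\mu-\lambda$ is dominant. (This is not the dominance order.)
- $B(\infty)$ denotes the canonical basis of $U_q^+(\mathfrak g)$. Each reduced word $\mathbf i=(i_1,\ldots,i_\ell)$ of $w_0$ gives *Lusztig coordinates* $b_{\mathbf i}:\mathbb N^\ell\to B(\infty)$. "Piecewise-linear" refers to these coordinates.

The set $B(\infty)$ carries a degree $\operatorname{wt}$, statistics $\varepsilon_i$, Kashiwara's involution $b\mapsto b^*$, and the diagram automorphism $\sigma$. For $b=b_{\mathbf i}(t_1,\ldots,t_\ell)$ and $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$, they satisfy
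$$\operatorname{wt}b=\sum_kt_k\beta_k,\qquad \varepsilon_{i_1}(b)=t_1,$$
$$b^*=b_{(i_\ell^*,\ldots,i_1^*)}(t_\ell,\ldots,t_1),\qquad \sigma b=b_{(i_1^*,\ldots,i_\ell^*)}(t_1,\ldots,t_\ell).$$
Put $\varepsilon(b)=\sum_i\varepsilon_i(b)\omega_i$ and
$$\operatorname{LR}(\lambda,\mu)=\{b\in B(\infty)\mid \varepsilon(b)\le\lambda,\ \varepsilon(b^*)\le\mu\}.$$
This set indexes the irreducible components of $V_\lambda\otimes V_\mu$:
$$c_{\lambda,\mu}^\nu=\#\{b\in\operatorname{LR}(\lambda,\mu)\mid \operatorname{wt}b=\lambda+\mu-\nu\}.\tag{1}$$
See [BZ01, Proposition 3.3 and Corollary 3.4].

We write $N_{\lambda,\mu}^\nu$ for the fusion coefficients of $\mathfrak{sl}_n$ at a given level $k$ (see [DMS, Chapter 16]).

## 2. The theorems

**Theorem 2.1.** *There exist a subset $M\subseteq B(\infty)$ and a piecewise-linear bijection*
$$B(\infty)\to\{(p,q)\in M\times M\mid \operatorname{wt}p=\operatorname{wt}q\},\qquad b\mapsto(P(b),Q(b)),$$
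*with piecewise-linear inverse, such that:*

**(a)** *$\varepsilon(b)=\varepsilon(P(b))$ and $\varepsilon(b^*)=\varepsilon(Q(b))$.*

**(b)** *If $b\mapsto(p,q)$, then $b^*\mapsto(q,p)$ and $\sigma b\mapsto(\sigma p,\sigma q)$.*

**(c)** *Each $p\in M$ satisfies $\sigma p\in M$ and $\operatorname{wt}\sigma p=\operatorname{wt}p$.*

In the analogy with the Robinson–Schensted correspondence, $\operatorname{wt}p$ is the shape, $\varepsilon$ is the descent set, and $b\mapsto b^*$ is inversion of permutations. By part (c), we may apply $\sigma$ to one half only.

**Corollary 2.2.** *Let $\mathbf h$ be the piecewise-linear involution of $B(\infty)$ corresponding to $(p,q)\mapsto(\sigma p,q)$.*

**(a)** *For all dominant weights $\lambda,\mu$, the map $\mathbf h$ restricts to a bijection $\operatorname{LR}(\lambda,\mu)\to\operatorname{LR}(\lambda^*,\mu)$.*

**(b)** *The map $b\mapsto\mathbf h(b^*)$ is a square root of $\sigma$.*

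**(c)** *Set $t(\lambda,\kappa)=\#\{p\in M\mid\operatorname{wt}p=\kappa,\ \varepsilon(p)\le\lambda\}$. Then $t(\lambda,\kappa)=t(\lambda^*,\kappa)$ and*
$$\sum_\nu c_{\lambda,\mu}^\nu=\sum_\kappa t(\lambda,\kappa)\,t(\mu,\kappa).$$

All three parts follow at once from Theorem 2.1, from (1), and from $\varepsilon(\sigma p)=\varepsilon(p)^*$.

**Example 2.3.** Let $\mathfrak g=\mathfrak{sl}_3$ and $\mathbf i=(1,2,1)$. Writing $m=\min\{a,c\}$, we have
$$P(a,b,c)=(a,\ b+c-m,\ a),\qquad \mathbf h(a,b,c)=(b+c-m,\ a+\min\{b,m\}-m,\ c).$$
Thus $M$ consists of the triples $(x,y,x)$. Such a triple has $\varepsilon=x\omega_1+y\omega_2$ and degree $(x+y)(\alpha_1+\alpha_2)$. For $\lambda=\mu=2\omega_1+\omega_2$, Corollary 2.2 (c) gives $1^2+2^2+2^2+1^2=10$ components.

**Theorem 2.4.** *Let $\mathfrak g=\mathfrak{sl}_4$. For every level $k$ and all dominant weights $\lambda,\mu$ of level at most $k$, we have*
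$$\#\{\nu\mid N_{\lambda,\mu}^\nu\ne0\}=\#\{\nu\mid N_{\lambda^*,\mu}^\nu\ne0\}.$$
*In particular (taking $k$ large), $V_\lambda\otimes V_\mu$ and $V_\lambda^*\otimes V_\mu$ have the same number of isotypic components.*

For the last theorem, let $\mathcal A_k=\{\lambda\in\mathbb Z^n\mid\lambda_1\ge\cdots\ge\lambda_n\ge\lambda_1-k\}$. For $\lambda,\mu\in\mathcal A_k$ and $\gamma\in\mathbb Z^n$, let $N_{\lambda,\mu}^\gamma$ be the fusion coefficient of the corresponding $\mathfrak{sl}_n$-weights if $\gamma\in\mathcal A_k$ and $|\gamma|=|\lambda|+|\mu|$, and $0$ otherwise. Here $|\lambda|$ is the sum of the entries of $\lambda$.

Grinberg's involution $\mathbf f_\mu:\mathbb Z^n\to\mathbb Z^n$ is given, with indices modulo $n$, by
$$\mathbf f_\mu(\gamma)_i=\mu_i+\mu_{i-1}+\tau_{i-1}-\gamma_{i+1}-\tau_{i+1},\qquad \tau_j=\min_{0\le r<n}\Big(\sum_{s=1}^{r}\gamma_{j+s}+\sum_{s=r+1}^{n-1}\mu_{j+s}\Big).$$

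**Theorem 2.5.** *Let $n\geq2$, let $a,b\in\mathbb N$ satisfy $a+b\le k$, and let $\mu\in\mathcal A_k$. Put $\lambda=(b,0^{n-2},-a)$, so that $\lambda^*=(a,0^{n-2},-b)$. Then $N_{\lambda,\mu}^\gamma=N_{\lambda^*,\mu}^{\mathbf f_\mu(\gamma)}$ for all $\gamma\in\mathbb Z^n$.*

The three theorems are proved independently of one another.

## 3. A birational involution

### 3.1. Semifields and total positivity

A rational function is *subtraction-free* if it is a ratio of nonzero polynomials with coefficients in $\mathbb N$. It can be evaluated in any semifield. An identity between such functions that holds over $\mathbb R_{>0}$ holds over every semifield, since cross-multiplying turns it into an equality of polynomials. Evaluation in $(\mathbb Z,\min,+)$ is called *tropicalization*.

Let $G$ be the split real adjoint group whose root system is dual to that of $\mathfrak g$. Fix a pinning, with torus $T$, Borel subgroups $B^\pm$ and unipotent radicals $U^\pm$. Let $x_i(t)$, $y_i(t)$, $\alpha_i(t)$ and $\dot s_i$ be the images of
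$$\begin{pmatrix}1&t\\0&1\end{pmatrix},\quad\begin{pmatrix}1&0\\t&1\end{pmatrix},\quad\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix},\quad\begin{pmatrix}0&1\\-1&0\end{pmatrix}$$
under the $i$-th homomorphism $\operatorname{SL}_2\to G$. We write $g\cdot B=gBg^{-1}$. We need two known results.

**(T1)** The map $(t_1,\ldots,t_\ell)\mapsto x_{i_1}(t_1)\cdots x_{i_\ell}(t_\ell)$ is a bijection from $\mathbb R_{>0}^\ell$ onto a set $U_{>0}$ that does not depend on $\mathbf i$. The changes between these charts are subtraction-free, and they tropicalize to the changes of Lusztig coordinates on $B(\infty)$. (See [L94] and [BZ01, Theorem 5.2].)

**(T2)** Define $U^-_{>0}$ likewise, using the $y_i$. The equation $u\cdot B^-=\Phi(u)\cdot B^+$ defines a bijection $\Phi:U_{>0}\to U_{>0}^-$, and both $\Phi$ and $\Phi^{-1}$ are subtraction-free. (See [L94, L97]. Up to transposition, $\Phi$ is the twist map of [BZ97].)

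Multiplication on $U_{>0}$ is subtraction-free as well: multiply by one factor $x_i(t)$ at a time, using a chart that ends in $i$.

Let $\sigma$ be the automorphism of $G$ sending $x_i(t),y_i(t)$ to $x_{i^*}(t),y_{i^*}(t)$. The element $\dot w_0=\dot s_{i_1}\cdots\dot s_{i_\ell}$ satisfies
$$\sigma(\dot w_0)=\dot w_0,\qquad\dot w_0^2=1,\qquad\dot w_0t\dot w_0=\sigma(t)^{-1}\quad(t\in T).\tag2$$
Let $\zeta\in T$ be the element on which every simple root of $G$ takes the value $-1$. It is fixed by $\sigma$ and commutes with $\dot w_0$. Define two anti-automorphisms of $G$ by
$$g^\iota=\zeta g^{-1}\zeta,\qquad g^*=\sigma(g^\iota).$$
The map $\iota$ fixes all $x_i(t)$ and $y_i(t)$. Hence $\sigma$ and $*$ act on the charts of $U_{>0}$ by the formulas of Section 1.

For $u=x_{i_1}(t_1)\cdots x_{i_\ell}(t_\ell)\in U_{>0}$, set
$$S(u)=t_1+\cdots+t_\ell,\qquad\varepsilon_{i_1}(u)=t_1,\qquad n(u)=\beta_1(t_1)\cdots\beta_\ell(t_\ell)\,\dot w_0 .$$
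The function $S$ is the restriction of a homomorphism $U^+\to\mathbb R$, and is invariant under $\sigma$ and $*$. The next lemma shows that $\varepsilon_i$ and $n$ are also independent of the chart. Let $\chi_i:U^-\to\mathbb R$ be the homomorphism with $\chi_i(y_j(t))=\delta_{ij}t$.

**Lemma 3.1.** *Let $u\in U_{>0}$.*

**(a)** *$n(u)$ is the unique element of the normalizer of $T$ with $u\in U^-n(u)U^-$. Moreover, $n(\sigma u)=\sigma(n(u))$ and $n(u^*)=n(u)$.*

**(b)** *$\chi_i(\Phi(u))=1/\varepsilon_i(u)$ for each $i\in I$.*

*Proof.* **(a)** We have $x_i(t)=y_i(1/t)\,\alpha_i(t)\dot s_i\,y_i(1/t)$, and double cosets of $U^-$ multiply along a reduced word. This gives $u\in U^-n(u)U^-$. Uniqueness is part of the Bruhat decomposition. The last two claims follow, since (2) gives $(t\dot w_0)^*=t\dot w_0$.

**(b)** Use a chart beginning with $i$ to write $u=x_i(t)u'$, where $t=\varepsilon_i(u)$ and $u'\in B^-s_iw_0B^-$. Then $u'\cdot B^-=y\dot s_i\cdot B^+$ for some $y\in U^-$. Since $y_i(\mathbb R)$ fixes $\dot s_i\cdot B^+$, we may assume $y\in\ker\chi_i$. Now $x_i(t)$ normalizes $\ker\chi_i$, and $x_i(t)\dot s_i\cdot B^+=y_i(1/t)\cdot B^+$. Thus $\Phi(u)\in(\ker\chi_i)\,y_i(1/t)$. ∎

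### 3.2. Harmonic factorizations

For opposite Borel subgroups $B$ and $B'$, let $r(B,B')$ be the element of the torus $B\cap B'$ on which all simple roots of $B$ take the value $-1$. It is an involution, it is symmetric in $B$ and $B'$, and its definition is compatible with all automorphisms of $G$. For instance, $r(B^+,B^-)=\zeta$. We shall use the following property:
$$\text{if }B''\text{ is also opposite to }B\text{ and contains }r(B,B'),\text{ then }r(B,B'')=r(B,B').\tag3$$
Indeed, both elements lie in $B\cap B''$ and have the same image in $B/[B,B]$.

**Definition 3.2.** A pair $(v,w)\in U^+\times U^+$ is *harmonic* if $vw\in U_{>0}$ and the involution
$$r(v^{-1}\cdot B^-,\ w\cdot B^-)$$
interchanges $B^+$ and $B^-$. (Its two arguments are opposite by Lemma 3.1 (a).)

For $G=\operatorname{PGL}_2$, this says that the four Borel subgroups form a harmonic quadruple on the projective line, that is, $v=w$.

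Define subtraction-free maps $P,Q:U_{>0}\to U_{>0}$ by
$$P(u)=\Phi^{-1}\big(\Phi(u)\,\Phi(u)^\iota\big),\qquad Q(u)=P(u^*).$$

**Lemma 3.3.**

**(a)** *If $(v,w)$ is harmonic, then so are $(\sigma v,\sigma w)$ and $(w^*,v^*)$.*

**(b)** *Each $u\in U_{>0}$ is the product of exactly one harmonic pair, namely $(P(u),Q(u)^*)$.*

**(c)** *If $(v,w)$ is harmonic, then $n(v)=n(w)$, and this element is fixed by $\sigma$.*

**(d)** *If $(v,w)$ and $(v',w')$ are harmonic and $n(v)=n(w')$, then $(v,w')$ is harmonic.*

*Proof.* **(a)** Both $\sigma$ and conjugation by $\zeta$ fix $B^\pm$. The first gives the claim for $(\sigma v,\sigma w)$. The second sends $v^{-1}\cdot B^-$ to $v^\iota\cdot B^-$ and sends $w\cdot B^-$ to $(w^\iota)^{-1}\cdot B^-$. Thus $(w^\iota,v^\iota)$ is harmonic, and so is $(w^*,v^*)$.

**(b)** Conjugating by $v$, we see that $(v,v^{-1}u)$ is harmonic if and only if
$$v\cdot B^-=r(B^-,u\cdot B^-)\cdot B^+.$$
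At most one $v\in U^+$ satisfies this. Put $y=\Phi(u)$. Then $B^-=y\cdot B^-$ and $u\cdot B^-=y\cdot B^+$, so that $r(B^-,u\cdot B^-)=y\zeta y^{-1}$. The right hand side therefore equals $yy^\iota\cdot B^+$, and $v=P(u)$ is the solution. Put $w=v^{-1}u$. By (a), the pair $(w^*,v^*)$ is harmonic with product $u^*$. Hence $w^*=P(u^*)=Q(u)$.

**(c)** By (b), we have $v,w\in U_{>0}$. Let $r$ be the involution in Definition 3.2. It interchanges $B^\pm$, so $r=t\dot w_0$ with $t\in T$. By (2), we have $1=r^2=t\sigma(t)^{-1}$. Hence $\sigma(r)=r$.

The definition of $r$ shows that $w^{-1}rw=\zeta y$ and $vrv^{-1}=y'\zeta$ for some $y,y'\in U^-$. Therefore
$$w=(rwr)\,r\,y^{-1}\zeta,\qquad v=\zeta y'^{-1}\,r\,(rvr).$$
Here $rwr$ and $rvr$ lie in $U^-$, and $\zeta$ commutes with $r$. Thus $n(v)=n(w)=r\zeta$, which is fixed by $\sigma$.

**(d)** By the last formula, the two pairs have the same involution $r$. It lies in $w'\cdot B^-$, which is opposite to $v^{-1}\cdot B^-$ because $vw'\in U_{>0}$. Now (3) yields $r(v^{-1}\cdot B^-,w'\cdot B^-)=r$. ∎

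**Proposition 3.4.** *Each $u\in U_{>0}$ satisfies*
$$u=P(u)Q(u)^*,\qquad P(\sigma u)=\sigma P(u),\qquad S(u)=S(P(u))+S(Q(u)),$$
$$\varepsilon_i(u)=2\varepsilon_i(P(u)),\qquad n(P(u))=n(Q(u))=n(\sigma P(u)).$$
*Moreover, if $p,q\in P(U_{>0})$ satisfy $n(p)=n(q)$, then $P(pq^*)=p$ and $Q(pq^*)=q$.*

*Proof.* The formula for $\varepsilon_i$ follows from Lemma 3.1 (b), since $\chi_i(yy^\iota)=2\chi_i(y)$. The other displayed formulas follow from Lemma 3.3 (a)–(c) and Lemma 3.1 (a). For the last claim, note that $p$ is the first member of a harmonic pair and $q^*$ is the second member of one. By Lemma 3.3 (d), the pair $(p,q^*)$ is harmonic. ∎

### 3.3. The involution

For a semifield $\mathbb K$, let $U(\mathbb K)$ be obtained by identifying one copy of $\mathbb K^\ell$ for each $\mathbf i$ along the chart changes of (T1). The product and the maps $\sigma$, $*$, $S$, $\varepsilon_i$, $P$, $Q$ are defined on $U(\mathbb K)$.

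**Theorem 3.5.** *Over any semifield $\mathbb K$, the map*
$$\mathbf h(u)=\sigma(P(u))\,Q(u)^*$$
*is an involution of $U(\mathbb K)$, and satisfies*
$$S(\mathbf h(u))=S(u),\qquad\varepsilon_i(\mathbf h(u))=\varepsilon_{i^*}(u),\qquad\varepsilon_i(\mathbf h(u)^*)=\varepsilon_i(u^*).$$

*Proof.* It suffices to treat $\mathbb K=\mathbb R_{>0}$. The last claim of Proposition 3.4 gives $P(\mathbf h(u))=\sigma P(u)$ and $Q(\mathbf h(u))=Q(u)$. Everything now follows from the displayed formulas of that proposition. ∎

**Example 3.6.** For $\mathfrak g=\mathfrak{sl}_3$ and $\mathbf i=(1,2,1)$, the harmonic factorization and the involution are
$$(a,b,c)=\Big(\frac a2,\frac{bc}{a+c},\frac a2\Big)\cdot\Big(\frac c2,\frac{ab}{a+c},\frac c2\Big),\qquad\mathbf h(a,b,c)=\Big(\frac{bc}{a+c},\ \frac{a(a+b+c)}{a+c},\ c\Big).$$

## 4. Proofs of the main theorems

### 4.1. Tropicalization

*Proof of Theorem 2.1.* Take $\mathbb K=(\mathbb Z,\min,+)$. Then $S$ becomes the minimum of the coordinates, so (T1) identifies $B(\infty)$ with $\{b\in U(\mathbb K)\mid S(b)\ge0\}$. The element $n(u)$ has the form $\prod_i\alpha_i(d_i)\,\dot w_0$ for unique $d_i>0$. The $d_i$ are monomials in the coordinates of $u$, and they tropicalize to the coefficients of $\operatorname{wt}$ in the simple roots. The constant $2=1+1$ tropicalizes to $0$.

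The displayed formulas of Proposition 3.4 thus hold tropically. In particular, $S(b)=\min\{S(P(b)),S(Q(b))\}$, so $b$ lies in $B(\infty)$ if and only if $P(b)$ and $Q(b)$ do. Set $M=P(B(\infty))$. The same formulas give (a), (b) and (c). They also show that $b\mapsto(P(b),Q(b))$ takes values in the stated set and has the left inverse $(p,q)\mapsto pq^*$.

It remains to prove that $P(pq^*)=p$ and $Q(pq^*)=q$ whenever $p,q\in M$ have the same degree. This claim has a hypothesis, so it does not tropicalize automatically.

Say that a family $(u_z)_{z>0}$ in $U_{>0}$ *lifts* $b\in U(\mathbb K)$ if, in some chart, each coordinate of $u_z$ is asymptotic to a positive multiple of $z^{b_k}$ as $z\to0$, where $b_k$ is the corresponding coordinate of $b$. Subtraction-free maps carry lifts to lifts. Hence $p$ and $q$ have lifts $p_z$ and $q_z$ inside $P(U_{>0})$.

The element $n(p_z)n(q_z)^{-1}$ lies in the identity component of $T(\mathbb R)$ and is fixed by $\sigma$. It converges as $z\to0$, because $\operatorname{wt}p=\operatorname{wt}q$. Let $s_z$ be its square root in that component, and put $q_z'=s_zq_zs_z^{-1}$. Conjugation by $s_z$ preserves harmonic pairs and multiplies each coordinate by a factor with a positive limit. So $q'_z$ is again a lift of $q$ inside $P(U_{>0})$. By (2), we have $n(q_z')=s_z^2\,n(q_z)=n(p_z)$.

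Proposition 3.4 now yields $P(p_zq_z'^*)=p_z$ and $Q(p_zq_z'^*)=q_z'$. Comparing exponents of $z$ completes the proof. ∎

### 4.2. The fusion cone of $\mathfrak{sl}_4$

The notation of Section 3 is no longer in force. Through Subsection 4.4, we take $\mathfrak g=\mathfrak{sl}_4$ and write a weight at level $k$ as $\sum_{i\in\mathbb Z/4}\lambda_i\Lambda_i$ with $\sum_i\lambda_i=k$. Triples of real weights with a common level form a $10$-dimensional vector space. Let $\mathcal L$ be the lattice of integral triples $(\lambda,\mu,\nu)$ in it that satisfy
$$\sum_ii(\lambda_i+\mu_i-\nu_i)\equiv0\pmod4.$$
Let $\mathcal S$ be the set of triples, of all levels, with $N_{\lambda,\mu}^\nu\ne0$. We use the following known facts.

**(F1)** We have $N_{\lambda,\mu}^\nu\le c_{\lambda,\mu}^\nu$, with equality if the finite weight $\lambda+\mu$ has level at most $k$. Rotating the indices of $\lambda,\mu,\nu$ by $i,\ j,\ i+j$ respectively does not change $N_{\lambda,\mu}^\nu$ [DMS, Chapter 16].

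**(F2)** The set $\mathcal S$ is the intersection of $\mathcal L$ with a convex cone. This combines the convexity of the multiplicative eigenvalue polytope [AW] with Belkale's saturation theorem for fusion coefficients [Be].

**(F3)** Put $\omega_0=0$. The semigroup of triples with $c_{\lambda,\mu}^\nu\ne0$ is generated by the triples $(\omega_i,\omega_j,\omega_{i+j})$ and the three permutations of $(\omega_2,\omega_2,\omega_1+\omega_3)$. These are the $18$ classical elementary couplings; see [BCM].

Let $x_{ij}=(\Lambda_i,\Lambda_j,\Lambda_{i+j})$. Let $C$ be the cone generated by these $16$ triples and by the $4$ rotations of $(\Lambda_0+\Lambda_2,\ \Lambda_0+\Lambda_2,\ \Lambda_1+\Lambda_3)$.

**Lemma 4.1.** *We have $\mathcal S=C\cap\mathcal L$.*

*Proof.* The $20$ generators lie in $\mathcal S$ by (F1), so $C\cap\mathcal L\subseteq\mathcal S$ by (F2). Conversely, (F1) and (F3) give $\mathcal S\subseteq C+\mathbb Rx_{00}$. Rotating, we obtain $\mathcal S\subseteq C+\mathbb Rx_{ij}$ for all $i,j$. Each facet of the $10$-dimensional cone $C$ contains at least $9$ generators, and hence some $x_{ij}$. Its inequality therefore holds on $\mathcal S$. ∎

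We now change coordinates. Group the twelve entries of a triple into six pairs, indexed by the edges of the complete graph on $\{1,2,3,4\}$:

| edge | $13$ | $24$ | $14$ | $23$ | $12$ | $34$ |
|---|---|---|---|---|---|---|
| pair | $\lambda_0,\lambda_2$ | $\lambda_1,\lambda_3$ | $\mu_0,\mu_2$ | $\mu_1,\mu_3$ | $\nu_0,\nu_2$ | $\nu_1,\nu_3$ |

Let $z_{uv}$ be the first entry of the pair minus the second. Since the three levels agree, there is a unique $n=(n_1,\ldots,n_4)$ such that the pair at $uv$ has sum $n_u+n_v$. Then $(n,z)\in\mathbb R^4\times\mathbb R^6$ are linear coordinates.

For each generator $x_{ij}$, the vector $n$ is the unit vector at some vertex $v$, and we say that $x_{ij}$ *belongs to* $v$. Its $z$ has entries $\pm1$ on the three edges at $v$, and $0$ elsewhere. The product of these three signs is $s_v$, where $s=(1,-1,1,1)$. The four vectors $z$ belonging to $v$ are the vertices of a tetrahedron $T_v\subset\mathbb R^6$. For $n\in\mathbb N^4$, define the Minkowski sum
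$$\Pi(n)=n_1T_1+n_2T_2+n_3T_3+n_4T_4 .$$
The other four generators have $z=0$, and their $n$ is a permutation of $(-1,1,1,1)$. Let $w_v$ be the one with $n_v=-1$.

A point $(n,z)$ lies in $\mathcal L$ if and only if $n\in\mathbb Z^4$ and $z\in\sum_vn_vp_v+2D_6$. Here $p_v$ is any vertex of $T_v$, and $D_6$ is the lattice of integer vectors with even sum. Indeed, integrality of $n$ is the defining congruence modulo $2$, and moving one unit within a pair changes the left side of that congruence by $2$. "Lattice points" of $\Pi(n)$ will mean points of this coset.

**Lemma 4.2.** *Let $n\in\mathbb Z^4$. If $n\in\mathbb N^4$, then the slice $\{z\mid(n,z)\in C\}$ is $\Pi(n)$. Otherwise, this slice is either empty or equal to $\Pi(n')$, with the same lattice, for some $n'\in\mathbb N^4$ having a zero entry.*

*Proof.* We have $x_{00}+w_1=x_{01}+x_{30}+x_{13}$. By rotation, $x_{ij}+w_v$ is a sum of $x$'s whenever $x_{ij}$ belongs to $v$. If $u\ne v$, then $w_u+w_v$ has $n\in\mathbb N^4$ and $z=0$. It is thus a nonnegative combination of $x$'s, because each tetrahedron contains $0$.

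Express a point of $C$ through the generators, with the total coefficient of the $w$'s as small as possible. Then at most one $w_v$ occurs, and if it does, no $x_{ij}$ belonging to $v$ occurs. In that case the coefficient of $w_v$ is $-n_v>0$, and subtracting this multiple of $w_v$ gives the required $n'$. ∎

### 4.3. Sums of four tetrahedra

For $n\in\mathbb N^4$, let
$$H(n)=\sum_{z}a^{z_{13}}b^{z_{14}}c^{z_{23}}d^{z_{24}},$$
summed over the lattice points of $\Pi(n)$. Passing from $\lambda$ to $\lambda^*$ negates $z_{24}$. Accordingly, let $\overline H(n)$ be $H(n)$ with $d$ replaced by $d^{-1}$.

Negating a coordinate $z_{uv}$ amounts to negating $s_u$ and $s_v$. Since $H$ ignores $z_{12}$ and $z_{34}$, we can describe $H$ as the sum for any signs with $(s_1s_2,s_3s_4)=(-1,1)$, and $\overline H$ as the sum for any signs with $(s_1s_2,s_3s_4)=(1,-1)$. This gives two symmetries:

- Inverting any one of $a,b,c,d$ interchanges $H$ and $\overline H$.
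- A permutation of the vertices that preserves $\{12,34\}$ permutes the variables and the $n_v$. It interchanges $H$ and $\overline H$ if it swaps the edges $12$ and $34$, and preserves both otherwise.

Write $\langle x\rangle=x-x^{-1}$ and $\{x\}=x+x^{-1}$.

We use Brion's formula [Br] in its standard form for refinements of the normal fan. Let a complete rational fan refine the normal fan of a lattice polytope. Each maximal cone selects a vertex $p$, at which its linear forms $\xi$ are maximized, and has a polar cone $K$. Then the generating function of the lattice points of the polytope is $\sum x^p\,\Gamma_K$, where $\Gamma_K$ is the rational generating function of the lattice points of $K$.

**Lemma 4.3.** *If $n\in\mathbb N^4$ has a zero entry, then $H(n)=\overline H(n)$.*

*Proof.* By symmetry, assume $n_2=0$. Fix $z_{12},z_{23},z_{24}$, and let $e_a,e_b,e_f$ be the unit vectors of the edges $13,14,34$. The resulting slice of $\Pi(n)$ is the sum of the six segments $[-y,y]$, where $y$ runs through
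$$r(e_a+e_b),\quad r'(e_a-e_b),\quad p(e_a+e_f),\quad p'(e_a-e_f),\quad q(e_b+e_f),\quad q'(e_b-e_f).$$
The splittings $r+r'=n_1$, $p+p'=n_3$ and $q+q'=n_4$ into nonnegative integers are determined by $z_{12}$, $z_{23}$ and $z_{24}$, respectively. We must show that the generating function of this zonotope, summed over $r$, is symmetric in $q$ and $q'$.

Apply Brion's formula with the $24$ Weyl chambers of type $D_3$. Each polar cone is spanned by $-2$ times the simple roots of the chamber, and these form a basis of the lattice $2D_3$. Set the variable of $e_f$ equal to $1$. There are three kinds of chambers.

- If $|\xi_b|>|\xi_f|$, then the term depends on $q,q'$ only through $q+q'$.
- The chambers with $|\xi_a|>|\xi_f|>|\xi_b|$ are paired by $\xi_f\mapsto-\xi_f$. The two terms of a pair differ only in the factor $b^{\pm(q-q')}$, so their sum is symmetric.
- In the remaining chambers, $|\xi_f|$ is largest. For a fixed sign of $\xi_f$, there are four of them, and they share the factor $(a^{p-p'}b^{q-q'})^{\pm1}$.

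We show that these last four terms cancel. Put $\chi(x)=\langle x^{n_1+1}\rangle/\langle x\rangle$. Apart from the shared factor, and after summing over $r$, the chamber with $\xi_b>|\xi_a|$ contributes
$$\frac{\chi(a)\,b^{n_1}}{(1-b^2)(1-a^2b^{-2})(1-a^{-2}b^{-2})}=\frac{\chi(a)\,b^{n_1+1}}{\langle b\rangle\,(\{a^2\}-\{b^2\})}.$$
Adding the chamber with $-\xi_b>|\xi_a|$ gives $\chi(a)\chi(b)/(\{a^2\}-\{b^2\})$. The other two chambers give the same expression with $a$ and $b$ exchanged, which is its negative. ∎

For general $n$, the polynomials $H(n)$ and $\overline H(n)$ differ. To compute the difference, we apply Brion's formula to the normal fan of $T_1+\cdots+T_4$.

A *choice* $p=(p_v)$ selects a vertex of each $T_v$. Give each edge $e$ a variable $x_e$. For each endpoint $v$ of $e$, call $x_e^{-2p_{v,e}}$ the *monomial of $e$ at $v$*, where $p_{v,e}=\pm1$ is the entry of $p_v$ on $e$. The cone $K_p$ generated by all the $T_v-p_v$ has twelve generators. In multiplicative notation, they are the products of two monomials at the same vertex. Let $\Gamma_p$ be the generating function of $K_p\cap2D_6$, with $\Gamma_p=0$ if $K_p$ contains a line. Brion's formula says that the lattice points of $\Pi(n)$ have generating function
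$$\sum_px^{n_1p_1+\cdots+n_4p_4}\,\Gamma_p.\tag4$$

Call an edge $uv$ *split* if $p_u$ and $p_v$ have opposite signs on it. If the split edges contain a cycle, then the generators along this cycle multiply to $1$, and so $\Gamma_p=0$. We need only one other case.

**Lemma 4.4.** *Assume that the split edges form a path $v_1v_2v_3v_4$. Let $\alpha$ and $\tau$ be the monomials of $v_1v_2$ and $v_2v_3$ at $v_2$, and let $\delta$ be that of $v_3v_4$ at $v_3$. Let $\beta,\gamma,\varphi$ be the monomials of $v_2v_4$, $v_1v_3$, $v_1v_4$. Put*
$$(g_1,\ldots,g_8)=\Big(\frac\gamma\tau,\ \frac\varphi\alpha,\ \tau\beta,\ \frac\varphi\delta,\ \frac\gamma\alpha,\ \frac\delta\tau,\ \frac\beta\delta,\ \tau\alpha\Big).$$
*Then*
$$\Gamma_p=\frac{1-g_1g_2-g_3g_4-g_1g_3+g_1g_2g_3+g_1g_3g_4}{(1-g_1)\cdots(1-g_8)}.$$

*Proof.* The $g_i$ are eight of the twelve generators. The others are redundant, since $\alpha\beta=g_6g_7g_8$, $\gamma\delta=g_5g_6g_8$, $\beta\varphi=g_2\alpha\beta$ and $\gamma\varphi=g_4\gamma\delta$. The $g_i$ generate the lattice, and a basis for their relations is
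$$g_1g_2=g_4g_5g_6,\qquad g_3g_4=g_2g_7g_8 .$$
Hence the expressions of a given lattice point in the $g_i$ are parametrized by the exponents $x$ of $g_1$ and $y$ of $g_3$. Nonnegativity of all eight exponents amounts to integer bounds on $x$, $y$ and $x-y$.

If such a system has a real solution, then it has a componentwise smallest one, which is integral. This is the only integral solution from which none of $(1,0)$, $(0,1)$, $(1,1)$ can be subtracted. So the lattice points of $K_p$ correspond bijectively to the formal monomials in the $g_i$ divisible by none of $g_1g_2$, $g_3g_4$, $g_1g_3$. Inclusion–exclusion gives the formula. ∎

For $m\in\mathbb Z$ and $n\in\mathbb Z^4$, define
$$\psi_m(x,y)=\frac{\langle(xy)^m\rangle}{\langle xy\rangle}-\frac{\langle(x/y)^m\rangle}{\langle x/y\rangle},\qquad W(n)=\frac{\psi_{n_1}(a,b)\,\psi_{n_2}(c,d)\,\psi_{n_3}(a,c)\,\psi_{n_4}(b,d)}{\langle a\rangle\langle b\rangle\langle c\rangle\langle d\rangle}.$$
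Observe that
$$W(n)=0\quad\text{if some }n_v\in\{-1,0,1\}.\tag5$$

**Proposition 4.5.** *Let $e=(1,1,0,0)$ and $e'=(0,0,1,1)$. Each $n\in\mathbb N^4$ satisfies*
$$H(n)-\overline H(n)=W(n+e')+W(n-e')-W(n+e)-W(n-e).$$

*Proof.* The edges $12$ and $34$ share no vertex, so no generator of any $K_p$ becomes $1$ when we set $x_{12}=x_{34}=1$. Thus (4) yields
$$H(n)-\overline H(n)=\sum_X\Delta_X\,X_1^{n_1}X_2^{n_2}X_3^{n_3}X_4^{n_4},$$
with coefficients $\Delta_X\in\mathbb Q(a,b,c,d)$ independent of $n$. Here $X$ ranges over the $256$ quadruples
$$(a^{\pm1}b^{\pm1},\ c^{\pm1}d^{\pm1},\ a^{\pm1}c^{\pm1},\ b^{\pm1}d^{\pm1}).$$
Let $\theta_v$ be the product of the two exponents in $X_v$. Then $X$ determines a choice $p$, in which $p_v$ has the sign $s_v\theta_v$ on the edge $12$ or $34$. The coefficient $\Delta_X$ is $\Gamma_p$ for the signs of $H$, minus $\Gamma_p$ for the signs of $\overline H$. Let $E(X)$ be the set of split edges among $13,14,23,24$; it does not depend on $s$.

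The $v$-th factor in the numerator of $W(n)$ equals $\sum_{X_v}\theta_vX_v^{n_v}/\langle X_v\rangle$. So the right hand side of the proposition has an expansion of the same form, with coefficients
$$\Delta'_X=\frac{(-1)^{|E(X)|}\,\big(\{X_3X_4\}-\{X_1X_2\}\big)}{\langle a\rangle\langle b\rangle\langle c\rangle\langle d\rangle\prod_v\langle X_v\rangle}.$$
We prove $\Delta_X=\Delta'_X$ by downward induction on $|E(X)|$. Both sides of the proposition transform in the same way under the two symmetries above, and distinct exponential functions of $n$ are linearly independent. It therefore suffices to treat one $X$ for each shape of $E(X)$.

*Case 1: four edges.* They form a cycle, so $\Delta_X=0$. Also $X_1X_2X_3X_4=1$, so $\Delta'_X=0$.

*Case 2: three edges.* Take $X=(b/a,\ d/c,\ ac,\ b/d)$. For $H$, both $12$ and $34$ are split, so $\Gamma_p=0$. For $\overline H$, neither is split. Lemma 4.4 then applies to the path $1,3,2,4$, with $\beta=\gamma=1$ and $(\alpha,\tau,\delta,\varphi)=(a^{-2},c^{-2},d^{-2},b^{-2})$. Its numerator becomes $\varphi(1-\tau)\big(\delta^{-1}-(\tau\alpha)^{-1}\big)$, and we get
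$$\Delta_X=-\frac{\langle ac/d\rangle}{\langle a\rangle\langle c\rangle\langle d\rangle\prod_v\langle X_v\rangle}.$$
This equals $\Delta'_X$, since $\{X_3X_4\}-\{X_1X_2\}=\langle b\rangle\langle ac/d\rangle$.

*Case 3: two disjoint edges.* Take $X=(ab,\ cd,\ c/a,\ b/d)$. Lemma 4.4 applies twice, both times with $\tau=\varphi=1$:

- For $H$, the path is $3,1,2,4$ and $(\alpha,\beta,\gamma,\delta)=(a^{-2},b^{-2},c^{-2},d^{-2})$.
- For $\overline H$, the path is $1,3,4,2$ and $(\alpha,\beta,\gamma,\delta)=(a^{2},c^{-2},b^{-2},d^{2})$.

When $\tau=\varphi=1$, the numerator in Lemma 4.4 equals $(1-\gamma/\alpha)(1-\beta/\delta)-\beta\gamma(1-1/\alpha)(1-1/\delta)$. Hence
$$\Gamma_p=\frac1{(1-\alpha)(1-\beta)(1-\gamma)(1-\delta)}\left(\frac1{(1-1/\alpha)(1-1/\delta)}-\frac{\beta\gamma}{(1-\gamma/\alpha)(1-\beta/\delta)}\right).$$
After multiplying out, the first summand is the same for $H$ and $\overline H$. The second summands give
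$$\Delta_X=\frac1{\langle a\rangle\langle b\rangle\langle c\rangle\langle d\rangle}\left(\frac1{\langle X_1\rangle\langle X_2\rangle}-\frac1{\langle X_3\rangle\langle X_4\rangle}\right).$$
This equals $\Delta'_X$, since $\langle x\rangle\langle y\rangle=\{xy\}-\{x/y\}$ and $X_1/X_2=X_4/X_3$.

*Case 4: all other shapes.* Now some vertex $v$ lies on no edge of $E(X)$. By Lemma 4.3 and (5), both sides of the proposition vanish when $n_v=0$. Hence the differences $\Delta-\Delta'$ add up to $0$ over the four values of $X_v$, the other entries of $X$ being fixed. Three of these four quadruples have a larger set $E$, and their differences vanish by induction. So the fourth vanishes too. ∎

For example, at $n=(1,1,2,2)$, the coefficient of $abcd$ is $7$ in $H(n)$ and $8$ in $\overline H(n)$. This agrees with $-W(2,2,2,2)=-\langle a\rangle\langle b\rangle\langle c\rangle\langle d\rangle$.

### 4.4. The finale for $\mathfrak{sl}_4$

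*Proof of Theorem 2.4.* Fix $\lambda$ and $\mu$. As $\nu$ varies, the vector $n$ runs through a progression with step $e-e'$, and this progression is the same for $\lambda^*$ as for $\lambda$. By Lemma 4.1, the two numbers in the theorem count lattice points in the slices of $C$ over this progression.

By Lemmas 4.2 and 4.3, each $n\notin\mathbb N^4$ contributes equally to both numbers. Their difference is therefore a coefficient of $\sum(H(n)-\overline H(n))$, where $n$ runs over the part of the progression inside $\mathbb N^4$.

Put $F(n)=W(n+e')-W(n-e)$. Proposition 4.5 says that
$$H(n)-\overline H(n)=F(n)-F(n+e-e').$$
So the sum telescopes. If $n^-$ and $n^+$ are the first and the last $n$, then it equals
$$W(n^-+e')-W(n^--e)-W(n^++e)+W(n^+-e').$$
Each of $n^-$ and $n^+$ has a zero entry, so all four terms vanish by (5). ∎

### 4.5. Near-rectangular weights at level $k$

*Proof of Theorem 2.5.* Let $h_b^+$ be the character of $\operatorname{Sym}^b\mathbb C^n$, and let $h_a^-$ be that of $(\operatorname{Sym}^a\mathbb C^n)^*$; both are $0$ for negative indices. The character of $V_\lambda$ is $h_a^-h_b^+-h_{a-1}^-h_{b-1}^+$ [G, §4.3]. This identity descends to the fusion ring.

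For $b\le k$, the fusion Pieri rule [GW, Proposition 2.6] says that $h_b^+$ times the class of $\nu$ is the sum of the classes of all $\gamma$ with $|\gamma|-|\nu|=b$ and
$$\gamma_1\ge\nu_1\ge\gamma_2\ge\cdots\ge\gamma_n\ge\nu_n\ge\gamma_1-k .$$
Multiplication by $h_a^-$ is the transpose of multiplication by $h_a^+$. Hence
$$N_{\lambda,\mu}^\gamma=|R_{a,b}(\gamma)|-|R_{a-1,b-1}(\gamma)|\qquad\text{for all }\gamma\in\mathbb Z^n,$$
where $R_{a,b}(\gamma)$ is the set of all $\nu\in\mathbb Z^n$ with $|\mu|-|\nu|=a$, $\ |\gamma|-|\nu|=b$ and
$$\min\{\mu_i,\gamma_i\}\ \ge\ \nu_i\ \ge\ \max\{\mu_{i+1},\gamma_{i+1}\}-k\delta_{i,n}\qquad(1\le i\le n),$$
indices being taken modulo $n$.

Let $\eta=\mathbf f_\mu(\gamma)$ and $d_i=\min\{\mu_i,\eta_i\}-\min\{\mu_i,\gamma_i\}$. The tropical form of [G, Theorem 3.11 (b)–(d)] states that
$$|\eta|+|\gamma|=2|\mu|,\qquad d_i=\max\{\mu_{i+1},\eta_{i+1}\}-\max\{\mu_{i+1},\gamma_{i+1}\},\qquad|d|=|\mu|-|\gamma|.$$
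The middle identity holds for every $i$ modulo $n$. Its case $i=n$, which the classical proof does not need, handles the inequality involving $k$. Thus $\nu\mapsto\nu+d$ is a bijection $R_{a,b}(\gamma)\to R_{b,a}(\eta)$ for all integers $a,b$, and the theorem follows. ∎

## 5. Final remarks

### 5.1. Aside: a twisted sum rule

The crystal commutor gives another bijection, which allows a twist.

**Proposition 5.1.** *Let $\tau$ be a diagram automorphism of $\mathfrak g$ with $\tau^2=1$. Then*
$$\sum_{\nu=\tau\nu}c_{\lambda,\mu}^\nu=\sum_{\nu=\tau\nu}c_{\tau\lambda^*,\mu}^\nu .$$

*Proof.* Let $B$ be the crystal of $V_\lambda$, with its usual weight function and Kashiwara's tensor product rule. Let $B^\dagger=\{b^\dagger\}$ be obtained by reversing all arrows and relabelling them by $\tau$. It is the crystal of $V_{\tau\lambda^*}$, with $\operatorname{wt}b^\dagger=-\tau\operatorname{wt}b$ and $\varepsilon(b^\dagger)=\tau(\varepsilon(b)+\operatorname{wt}b)$.

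The left sum counts the $b\in B$ for which $\varepsilon(b)\le\mu$ and $\mu+\operatorname{wt}b$ is $\tau$-invariant. Equivalently, it counts the *diagonal* elements $b\otimes b^\dagger$ that have weight $\tau\mu-\mu$ and satisfy $\varepsilon\le\mu$.

The Henriques–Kamnitzer commutor [HK] is the crystal isomorphism
$$B\otimes B^\dagger\to B^\dagger\otimes B,\qquad x\otimes y^\dagger\mapsto\xi\big(\xi(y)^\dagger\otimes\xi(x)\big),$$
where $\xi$ is the Lusztig–Schützenberger involution. The diagonal of $B^\dagger\otimes B$ is the fixed set of $x^\dagger\otimes y\mapsto y^\dagger\otimes x$. This map reverses arrows and relabels them by $\tau$, so it commutes with $\xi$. The commutor therefore matches the two diagonals, preserving $\operatorname{wt}$ and $\varepsilon$. ∎

This gives a nontrivial sum rule even in type $D_{2m}$, where every representation is self-dual. For $\tau=1$ in type A, the bijection can be computed by jeu de taquin.

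### 5.2. Sources of the ideas

The four Borel subgroups of Definition 3.2 form a positive quadruple of flags, and our argument compares its two triangulations, in the manner of Fock and Goncharov [FG]. Restricting a crystal isomorphism to elements of the form $b\otimes b^\dagger$ is a device used by Kuniba, Okado and Yamada [KOY] to construct reflection maps. The $16$ triples $x_{ij}$ define the group-based phylogenetic model for $\mathbb Z/4$, whose relation to conformal blocks was studied by Kubjas and Manon [KM].

### 5.3. Questions

The involution $\mathbf h$ does not specialize to Grinberg's map, and it need not respect isotypic components. In Example 2.3, the elements $(0,1,0)$ and $(1,0,1)$ have the same degree, whereas their images $(1,0,0)$ and $(0,0,1)$ do not. In general no bijection can respect these components [CZ16b, Example 2]. We leave the following questions open.

**Question 5.2.** Does the bijection in Proposition 5.1, for $\tau=1$, coincide with $\mathbf h$?

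**Question 5.3.** Is there a piecewise-linear bijection that proves Theorem 2.4? By Proposition 4.5, it cannot always preserve the vector $n$.
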